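\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Hardness of computing the wiretap capacity\\ and of constructing wiretap codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\rE}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\allowdisplaybreaks[1]

\begin{document}
\maketitle

\begin{abstract}
For discrete memoryless wiretap channels with alphabets of size at most $N$, we prove that it is NP-hard to distinguish capacity exactly zero from capacity at least $(\ln N)^{1-\epsilon}$. Hence the less noisy order is coNP-hard, and no useful channel prefix can be found efficiently in general unless $\mathrm{P}=\mathrm{NP}$. Unless the polynomial hierarchy collapses, no efficient method designs a wiretap code for even one bit on all channels of such large capacity. In contrast, a nearly optimal prefix is computable in polynomial time when any one of the three alphabets is bounded. The main ingredient is a zero-capacity theorem for channels that give the eavesdropper a hash value.
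\end{abstract}

\section{Introduction}
A wiretap channel \cite{wyner75,ck78} consists of a channel $Q_{Y|X}$ from a sender, Alice, to a receiver, Bob, and a channel $Q_{Z|X}$ from Alice to an eavesdropper, Eve. Csisz\'ar and K\"orner \cite{ck78} showed that the largest rate of reliable and secret communication is
\begin{equation}
C_s=\max_{P_T,\,Q_{X|T}}\,[I(T;Y)-I(T;Z)]. \label{eq:cs}
\end{equation}
We call a pair $(P_T,Q_{X|T})$ a \emph{prefix}, and the quantity in brackets its \emph{rate}.

Much is known about coding once a good prefix is at hand. Hayashi and Matsumoto \cite{hm10} obtained wiretap codes by combining the prefix with an ordinary channel code and a hash function, and polar codes also attain the rate of a given prefix \cite{gulcu17}. These constructions take the prefix as an input. Its numerical computation from $Q_{Y|X}$ and $Q_{Z|X}$ was posed as an open problem in \cite{hm10}.

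For the ordinary capacity, the corresponding task is solved by the Arimoto--Blahut algorithm \cite{arimoto72,blahut72}. The maximization (\ref{eq:cs}) is not concave, and only partial analogues are known. Yasui et al.\ \cite{yasui07} gave a globally convergent algorithm when Bob's channel is less noisy than Eve's. Gowtham and Thangaraj \cite{gowtham08} treated more capable pairs with a suitable initial guess. Recently Salek and Hayashi \cite{salek26} gave a monotone iteration for all channels, but it can converge to a suboptimal rate.

Even the question whether $C_s=0$ has had no efficient general test. By (\ref{eq:cs}), it asks whether Eve's channel is less noisy than Bob's in the sense of K\"orner and Marton \cite{km77}. The known criteria \cite{vandijk97,mp18} quantify over all input distributions.

There are hardness results for other quantities. Beigi and Shor \cite{beigi07} treated the Holevo capacity. Bruno and Vaccaro \cite{bruno26a,bruno26b} proved NP-hardness of the information bottleneck, the privacy funnel and Wyner's common information, and their inapproximability bounds are inverse polynomial in the alphabet size. We know of no earlier NP-hardness result for (\ref{eq:cs}) or for the less noisy order.

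In this paper we answer the question of \cite{hm10}. Let $N$ be the size of the largest alphabet, so that $0\le C_s\le\ln N$. We prove the following.
\begin{itemize}
\item For every $\epsilon>0$, it is NP-hard to distinguish $C_s=0$ from $C_s\ge(\ln N)^{1-\epsilon}$ (Theorem \ref{thm:main}).
\item It is NP-hard to distinguish $C_s=0$ from the existence of a code of length \emph{one} with arbitrarily small error probability and eavesdropped information (Theorem \ref{thm:oneshot}).
\item A code construction that avoids the prefix cannot escape the difficulty. An efficient designer of codes for a single secret bit would collapse the polynomial hierarchy (Theorem \ref{thm:codes}).
\item If any one of the three alphabets has bounded size, a prefix of rate at least $C_s-\delta$ is computable in time polynomial in the input length and $1/\delta$ (Theorem \ref{thm:alg}). The exponential dependence on the input alphabet is nearly optimal under the exponential time hypothesis (Theorem \ref{thm:eth}).
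\end{itemize}

Our reductions start from probabilistically checkable proofs (PCPs). The difficulty is to make the capacity exactly zero. A PCP controls only an average over all constraints, while Alice may use any input distribution, including one concentrated on a few satisfiable constraints. We handle this by building privacy amplification into Eve's channel. Eve sometimes receives a hash value, which is almost useless when Alice spreads her input over all constraints and is revealing when she does not. The resulting zero-capacity theorem is Theorem \ref{thm:zero}.

Section \ref{sec:pre} collects notation and known results. Section \ref{sec:con} constructs the channels, and Sec.\ \ref{sec:hard} derives the hardness theorems. Section \ref{sec:alg} treats small alphabets. The zero-capacity theorem is proved in Sec.\ \ref{sec:zero}, and Sec.\ \ref{sec:end} discusses what remains open.

\section{Preliminary}\label{sec:pre}
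The alphabets of Alice, Bob and Eve are finite sets $\cX$, $\cY$ and $\cZ$, and $N=\max\{|\cX|,|\cY|,|\cZ|\}$. An algorithm receives $Q_{Y|X}$ and $Q_{Z|X}$ as explicit matrices of rational numbers. Information is measured in nats. For a vector $p$ on $\cX$, we write $p_Y$ and $p_Z$ for its images under the two matrices. With $f(p)=H(p_Y)-H(p_Z)$, the rate of a prefix is
\begin{equation}
f(P_X)-\rE_T f(Q_{X|T}(\cdot|T)). \label{eq:jensen}
\end{equation}

A wiretap code of length $n$ consists of a stochastic encoder from a message set to $\cX^n$ and a decoder on $\cY^n$. Its error probability and its eavesdropped information $I(M;Z^n)$ are computed for a uniform message $M$.

\begin{proposition}\label{prop:ck}\cite{ck78,csiszar96}
The supremum of the rates at which both quantities can tend to zero is (\ref{eq:cs}), where the maximum is attained with $T$ finite. Moreover, every Markov chain $M\to X^n\to(Y^n,Z^n)$ through the memoryless channels satisfies
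\begin{equation}
I(M;Y^n)-I(M;Z^n)\le nC_s. \label{eq:tensor}
\end{equation}
\end{proposition}

\begin{definition}
A family of maps from $\mathcal{S}_1$ to $\mathcal{S}_2$ is \emph{$k$-wise independent} if the values of a uniformly chosen member at any $k$ or fewer distinct points are independent and uniform on $\mathcal{S}_2$.
\end{definition}

If $|\mathcal{S}_2|$ is a power of two, polynomials of degree less than $k$ over a field of characteristic two give an explicit such family of size at most $(2\max\{|\mathcal{S}_1|,|\mathcal{S}_2|\})^k$ \cite{wc81}.

\begin{definition}
A \emph{constraint system} of arity $r$ has a finite set $\cV$ of variables, a finite alphabet $\Sigma$ and a finite set $\cE$ of constraints. Each $e\in\cE$ has variables $v_1(e),\dots,v_r(e)$ and an explicitly listed nonempty set $\cA_e\subset\Sigma^r$. For an assignment $\sigma:\cV\to\Sigma$, put $\sigma(e)=(\sigma(v_j(e)))_{j=1}^r$. With $e$ and $j$ uniform, the \emph{value} and the \emph{agreement} of the system are, respectively,
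\[
\max_\sigma\Pr_e[\sigma(e)\in\cA_e],\qquad
\max_\sigma\rE_e\max_{a\in\cA_e}\Pr_j[a_j=\sigma(e)_j].
\]
The system is \emph{satisfiable} if its value is $1$. We denote the distribution of $v_j(e)$ by $\mu$.
\end{definition}

We use the following forms of the PCP theorem.

\begin{proposition}\label{prop:pcp}
In each case below, a 3SAT formula of size $n$ can be transformed into a constraint system with $|\cE|\le n^{O(1)}$ that is satisfiable if the formula is, and otherwise has value at most $\zeta$.
\begin{itemize}
\item[(a)] \cite{dfkrs11} For any fixed $\epsilon>0$, we have $\zeta=2^{-(\log_2 n)^{1-\epsilon}}$, constant arity, and $|\Sigma|\le n^{O(1)}$.
\item[(b)] \cite{dhk15} We have $\zeta=n^{-\Theta(1)}$, arity $(\ln\ln n)^{O(1)}$, and $|\Sigma|\le n$.
\item[(c)] \cite{mr10} For any fixed $\zeta>0$, the arity is $2$, $|\Sigma|$ is constant, and $|\cE|\le n^{1+o(1)}$.
\item[(d)] \cite{almss98,raz98} For any fixed $\zeta>0$, the arity and $|\Sigma|$ are constant, and even the agreement is at most $\zeta$ for unsatisfiable formulas.
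\end{itemize}
The time is polynomial, except that listing the sets $\cA_e$ in (b) takes time $n^{(\ln\ln n)^{O(1)}}$.
\end{proposition}

Item (d) is the hardness of Label Cover on a biregular graph of constant degree. Each left vertex is a constraint, and its allowed tuples are the projections of its labels to its neighbors. The \emph{sliding scale conjecture} \cite{bglr93} asserts that (a) holds with $\zeta=n^{-\Theta(1)}$.

In (a)--(c) we may assume that the variables of each constraint are distinct, by replacing repeated queries with dummy variables. If some $\cA_e$ is empty, the formula is unsatisfiable, and our reductions output a fixed channel with $C_s=0$. We may also make $|\cE|$ larger than any given constant by repeating all constraints.

\section{Construction of a wiretap channel from a constraint system}\label{sec:con}

\subsection{Channels to Bob and Eve}\label{sec:channels}
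Fix a constraint system of arity $r$, rational numbers $0<\kappa\le1/16$ and $0<\eta\le1/4$, and powers of two $K,B\ge2$. Let $\cM$ be an abelian group of order $K$. The input alphabet is
\[
\cX=\{(e,a,m) : e\in\cE,\ a\in\cA_e,\ m\in\cM\}.
\]
On input $x=(e,a,m)$, each channel draws the following independently:
\begin{itemize}
\item a uniform position $j\in\{1,\dots,r\}$;
\item a map $s:\Sigma\to\cM$ from a $2$-wise independent family;
\item a map $g:\cE\times\cM\to\{1,\dots,B\}$ from a $3$-wise independent family;
\item a variable $\tilde v$ with distribution $\mu$, and a uniform $\tilde b\in\cM$.
\end{itemize}
Put
\begin{equation}
v=v_j(e),\qquad b=m+s(a_j). \label{eq:vb}
\end{equation}
Bob receives
\[
Y=\begin{cases}
(s,v,b)&\text{with probability }\kappa,\\
(s,v,\tilde b)&\text{with probability }1/16,\\
(s,\tilde v,\tilde b)&\text{otherwise,}
\end{cases}
\]
and is not told which case occurred. Eve receives
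\[
Z=\begin{cases}
(1,e)&\text{with probability }1/2,\\
(2,x)&\text{with probability }\eta,\\
(3,j,s,g,g(e,b))&\text{otherwise.}
\end{cases}
\]
We call the first component of $Z$ the \emph{mode}. Both matrices can be written down in time polynomial in $K$, $B$ and the description length of the system, $\kappa$ and $\eta$.

The term $s(a_j)$ masks the message $m$. Bob can remove the mask if Alice always gives the same value to the variable $v$. When the system is far from satisfiable, Alice has three other ways to reach Bob, and each mode counters one of them. Mode 1 counters signalling through the choice of $e$. Mode 2 counters keeping only some of the $r$ positions consistent. Mode 3 counters using only a few constraints.

\subsection{Evaluation of the eavesdropped information}

\begin{lemma}\label{lem:yes}
Let $\sigma$ be a satisfying assignment. Let $T$ and $e$ be independent and uniform on $\cM$ and $\cE$, and let $X=(e,\sigma(e),T)$. Then a function of $Y$ equals $T$ with probability $\kappa$ and is otherwise uniform and independent of $T$. Moreover,
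\begin{align}
I(T;Y)&\ge\kappa\ln K-\ln2, \label{eq:bob}\\
I(T;Z)&\le\eta\ln K+B/|\cE|. \label{eq:eve}
\end{align}
\end{lemma}

\pf
From an output $(s,v',b')$, Bob computes $b'-s(\sigma(v'))$. This has the stated distribution, and Fano's inequality gives (\ref{eq:bob}).

The mode is independent of $T$, so we can treat the modes separately. Mode 1 gives no information on $T$, and mode 2 gives $\ln K$. For mode 3 we use the privacy amplification argument of \cite{bennett95}. Given $(T,j,s)$, the pair $(e,b)$ is uniform on $|\cE|$ points. The collision probability of $g(e,b)$, averaged over $g$, is therefore at most $1/|\cE|+1/B$. The Shannon entropy is at least the R\'enyi entropy of order two, so Jensen's inequality gives
\[
H(g(e,b)\mid T,j,s,g)\ge\ln B-\ln(1+B/|\cE|).
\]
Since $(j,s,g)$ is independent of $T$, mode 3 gives information at most $\ln(1+B/|\cE|)\le B/|\cE|$.
\epf

\subsection{Constraint systems that give zero capacity}
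For unsatisfiable formulas we need a form of soundness that applies to real functions. It is in the spirit of the analytic treatment of Label Cover in \cite{ds14}. For $\tau:\cV\times\Sigma\to\mathbf{R}$, put
\[
\rho(v)=\Bigl(\sum_{c\in\Sigma}\tau(v,c)^2\Bigr)^{1/2},\quad
\|\tau\|^2=\sum_v\mu(v)\rho(v)^2.
\]

\begin{definition}\label{def:sound}
Let $\alpha\ge0$. Writing $\tau_j=\tau(v_j(e),a_j)$ and $[u]_+=\max\{u,0\}$, define
\[
\Delta_e(\tau)=\max_{a\in\cA_e}\bigl[(\rE_j\tau_j)^2-\alpha\,\rE_j\tau_j^2\bigr]_+ .
\]
The system is \emph{$(\alpha,\xi)$-sound} if $\sum_e\Delta_e(\tau)\le\xi|\cE|\,\|\tau\|^2$ for every $\tau$.
\end{definition}

Theorem \ref{thm:zero} in Sec.\ \ref{sec:zero} states that an $(\alpha,\xi)$-sound system gives $C_s=0$ whenever
\begin{equation}
\eta\ge\alpha\kappa(1+32\kappa)\quad\text{and}\quad
\xi\le\frac{\eta B}{K^3|\cE|}. \label{eq:cond}
\end{equation}

We obtain sound systems by joining constraints. The \emph{join} of $e_1,\dots,e_k$ has the concatenated list of their variables, and its allowed set is $\cA_{e_1}\times\dots\times\cA_{e_k}$. Joining preserves satisfiability. A \emph{$\lambda$-expander} is a regular multigraph whose normalized adjacency matrix has second singular value at most $\lambda$. The complete graph with loops is a $0$-expander.

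\begin{lemma}\label{lem:sound}
Consider a constraint system of arity $q$, and let $0<\zeta<1$.
\begin{itemize}
\item[(i)] Suppose that its value is at most $\zeta$ and that each constraint has distinct variables. Then the joins along the directed edges of a $\lambda$-expander on $\cE$ form an $(\alpha,\xi)$-sound system with
\begin{equation}
\alpha=\frac{8q}{8q+1},\qquad \xi=32q\,\zeta^{1/(2q+1)}+4\lambda. \label{eq:xi}
\end{equation}
\item[(ii)] Suppose that its agreement is at most $\zeta$. Then the joins of all $k$-tuples form a $(0,\,9\zeta^{1/3}+1/k)$-sound system.
\end{itemize}
\end{lemma}

\pf
In both cases the new system has the same $\mu$ as the original one. By homogeneity we may assume $\|\tau\|=1$. We use the standard random decoding of lists. For $0<\theta<1$, let
\[
L_v=\{c : |\tau(v,c)|>\theta\}\quad\text{if }\rho(v)\le1/\theta,
\]
and let $L_v$ be empty otherwise. Then $|L_v|\le\theta^{-4}$. Let $\sigma$ be the random assignment that chooses $\sigma(v)$ independently and uniformly from $L_v$, and arbitrarily when $L_v$ is empty.

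(i) For an original constraint $e$, let $F(e)=\max_{a\in\cA_e}\min_j|\tau_j|$. Since $F(e)^2\le\rE_j\rho(v_j(e))^2$, we have $\rE_eF(e)^2\le1$.

If $F(e)>\theta$, then either some variable of $e$ has $\rho(v)>1/\theta$, or some $a\in\cA_e$ has all its entries in the lists. By Markov's inequality, the former holds for a fraction at most $q\theta^2$ of the constraints. In the latter case $\sigma$ satisfies $e$ with probability at least $\theta^{4q}$, so this holds for a fraction at most $\zeta\theta^{-4q}$. Choose $\theta^{4q+2}=\zeta$. Then $\Pr_e[F(e)>\theta]\le(q+1)\theta^2$, and the Cauchy--Schwarz inequality gives
\[
(\rE_eF(e))^2\le\bigl(\theta+\theta\sqrt{q+1}\bigr)^2\le8q\theta^2.
\]

Now take an allowed tuple of the join of $e$ and $e'$, and let $\bar\tau$ be the mean of its $2q$ values $\tau_j$. If $|\tau_j|<|\bar\tau|/2$ for some $j$, then
\[
\rE_j\tau_j^2-\bar\tau^2=\rE_j(\tau_j-\bar\tau)^2\ge\bar\tau^2/(8q),
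\]
that is, $\bar\tau^2\le\alpha\rE_j\tau_j^2$. Otherwise both $F(e)$ and $F(e')$ are at least $|\bar\tau|/2$. Hence $\Delta_{(e,e')}(\tau)\le4F(e)F(e')$. The average of $F(e)F(e')$ over the edges is at most $(\rE_eF(e))^2+\lambda\rE_eF(e)^2$, which proves (\ref{eq:xi}).

(ii) This time let $F(e)=\max_{a\in\cA_e}\rE_j|\tau_j|$. Again $\rE_eF(e)^2\le1$. For all $v$ and $c$,
\[
|\tau(v,c)|\le\theta+\theta\rho(v)^2+\theta^{-1}\one[c\in L_v].
\]
The bound on the agreement, applied to $\sigma$, gives
\[
\rE_e\max_{a\in\cA_e}\Pr_j[a_j\in L_{v_j(e)}]\le\zeta\theta^{-4}.
\]
With $\theta^6=\zeta$ we obtain $\rE_eF(e)\le3\theta$. For the join of $e_1,\dots,e_k$, the quantity $\Delta(\tau)$ is at most $(k^{-1}\sum_iF(e_i))^2$. For independent uniform $e_i$, its mean is at most $9\theta^2+1/k$.
\epf

\section{Hardness of the capacity and of code construction}\label{sec:hard}

\subsection{The capacity and the optimal prefix}

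\begin{lemma}\label{lem:gap}
There are absolute constants $c_1,c_2>0$ with the following property. Suppose we are given a system of arity $q$ with distinct variables in each constraint, a $\lambda$-expander on its constraints, and a number $\zeta$ such that $\xi$ in (\ref{eq:xi}) is less than $1$. In time polynomial in $1/\xi$ and the input length, we can construct a wiretap channel such that $C_s=0$ if the value is at most $\zeta$, and
\begin{equation}
C_s\ge c_1q^{-2}\ln(1/\xi)-c_2 \label{eq:gap}
\end{equation}
if the system is satisfiable.
\end{lemma}

\pf
Apply Sec.\ \ref{sec:channels} to the joined system of Lemma \ref{lem:sound}(i), whose constraint set we now denote by $\cE$. Put
\[
\gamma=\frac1{8q+1},\qquad\kappa=\frac{\gamma}{64},\qquad\eta=\kappa\Bigl(1-\frac\gamma2\Bigr).
\]
Let $B$ and $K$ be the largest powers of two with $B\le|\cE|$ and $K^3\le\eta/(2\xi)$. We have $\alpha(1+32\kappa)=(1-\gamma)(1+\gamma/2)\le1-\gamma/2$ and $B>|\cE|/2$. Thus (\ref{eq:cond}) holds, and Theorem \ref{thm:zero} gives $C_s=0$ when the value is at most $\zeta$.

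In the satisfiable case, Lemma \ref{lem:yes} gives
\[
C_s\ge(\kappa-\eta)\ln K-2\ge\frac{\gamma^2}{384}\ln\frac{\eta}{16\xi}-2.
\]
This implies (\ref{eq:gap}), because $\gamma\ge1/(9q)$ and $\gamma^2\ln(16/\eta)$ is bounded. If no $K\ge2$ is available, the last expression is negative, and we output a fixed channel with $C_s=0$.
\epf

\begin{theorem}\label{thm:main}
For every $0<\epsilon<1$, it is NP-hard to distinguish wiretap channels with
\[
C_s\ge(\ln N)^{1-\epsilon}
\]
from those with $C_s=0$. If reductions may take time $n^{(\ln\ln n)^{O(1)}}$, the lower bound can be raised to $\ln N/(\ln\ln N)^{O(1)}$. Under the sliding scale conjecture, NP-hardness holds with the lower bound $c\ln N$ for some constant $c>0$.
\end{theorem}

\pf
Use Lemma \ref{lem:gap} with the complete graph. Then (\ref{eq:gap}) becomes
\[
C_s\ge\Omega(q^{-3}\ln(1/\zeta))-O(1).
\]
By adding unused output symbols we may assume $N\ge n$. Proposition \ref{prop:pcp}(a) with $\epsilon/2$ gives $\ln N=O(\ln n)$, and $C_s=\Omega((\ln n)^{1-\epsilon/2})$ for satisfiable formulas. This exceeds $(\ln N)^{1-\epsilon}$ for large $n$.

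Proposition \ref{prop:pcp}(b) gives $\ln N\le(\ln\ln n)^{O(1)}\ln n$ and $C_s\ge\ln n/(\ln\ln n)^{O(1)}$. The conjecture gives $\ln N=O(\ln n)$ and $C_s=\Omega(\ln n)$.
\epf

\begin{corollary}\label{cor:prefix}
Deciding whether one discrete memoryless channel is less noisy than another is coNP-hard. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm does any of the following:
\begin{itemize}
\item approximate $C_s$ within any finite multiplicative factor;
\item approximate $C_s$ within additive error $(\ln N)^{1-\epsilon}$;
\item find a prefix of rate at least $1/N$ on every channel with $C_s\ge(\ln N)^{1-\epsilon}$.
\end{itemize}
\end{corollary}

\pf
Eve's channel is less noisy than Bob's if and only if $C_s=0$. Either approximation would separate the two cases of Theorem \ref{thm:main}, applied with $\epsilon/2$. For the last item, run the algorithm up to its time bound and evaluate the rate of its output within $1/(3N)$. If $C_s=0$, no prefix has positive rate.
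\epf

\subsection{Codes of length one}
The problem remains hard when secret communication, if possible at all, needs no block coding.

\begin{theorem}\label{thm:oneshot}
Fix $\epsilon>0$ and a power of two $K\ge2$. It is NP-hard to distinguish wiretap channels with $C_s=0$ from those having a code of length one with $K$ messages, error probability at most $\epsilon$, and $I(M;Z)\le\epsilon$.
\end{theorem}

\pf
Let $\kappa=1/16$. Consider independent guesses of a message, each correct with probability $\kappa$ and otherwise uniform. Choose a constant $\ell$ such that a plurality vote among $\ell$ guesses errs with probability at most $\epsilon$. Choose a rational $0<\eta\le1/4$ with $\ell\eta(\ln K+1)\le\epsilon$, and put $\xi=\eta^2/(2K^3)$.

By Proposition \ref{prop:pcp}(d) and Lemma \ref{lem:sound}(ii), a formula can be transformed in polynomial time into a system that is satisfiable if the formula is, and $(0,\xi)$-sound otherwise. We may assume $\eta|\cE|\ge2$. Let $B$ be the largest power of two not exceeding $\eta|\cE|$, so that (\ref{eq:cond}) holds. The reduction outputs the $\ell$-fold product of the channel of Sec.\ \ref{sec:channels}, which has polynomial size.

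If the formula is unsatisfiable, the product has capacity zero by Theorem \ref{thm:zero} and (\ref{eq:tensor}). If it is satisfiable, Alice applies the prefix of Lemma \ref{lem:yes} to her message $\ell$ times independently, and Bob takes the plurality vote. Eve's $\ell$ outputs are independent given the message. By (\ref{eq:eve}), her information is at most $\ell(\eta\ln K+\eta)\le\epsilon$.
\epf

\begin{remark}
The condition $I(M;Z)\le\epsilon$ cannot be replaced by $I(M;Z)=0$ for $\epsilon<1/2$, unless $\mathrm{P}=\mathrm{NP}$. Such a code gives a vector $h$ with $h_Z=0$ and $h_Y\ne0$. Any such vector implies $C_s>0$, and its existence is decided by linear algebra.
\end{remark}

\subsection{Arbitrary constructions of wiretap codes}
Corollary \ref{cor:prefix} leaves open whether a good code can be designed without finding a prefix. We now exclude this. The code may have any polynomial length, and its decoder need not be efficient.

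\begin{theorem}\label{thm:codes}
Fix $0<\epsilon<1$. Suppose that a polynomial time algorithm, given any wiretap channel with $C_s\ge(\ln N)^{1-\epsilon}$, outputs a randomized Boolean circuit encoding one bit $M$ into a word $X^\ell$, such that the best decoder errs with probability at most $1/10$ and $I(M;Z^\ell)\le1/10$. Then $\mathrm{NP}\subset\mathrm{coAM}$, and the polynomial hierarchy collapses.
\end{theorem}

\pf
In the Entropy Difference problem, two circuits sample distributions whose entropies differ by more than one bit, and we must decide which entropy is larger. This problem has statistical zero-knowledge proofs \cite{gv99}, and so lies in $\mathrm{AM}\cap\mathrm{coAM}$ \cite{fortnow87,ah91}. We reduce 3SAT to it. The collapse then follows from \cite{bhz87}.

Given a formula, construct the channel of Theorem \ref{thm:main} and run the algorithm up to its time bound. If it does not return an encoder, the formula is unsatisfiable. Otherwise let $(M',Z'^\ell)$ come from an independent run of the encoder and the channel, and put
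\begin{align*}
\Gamma&=I(M;Y^\ell)-I(M;Z^\ell)\\
&=H(Y^\ell,M',Z'^\ell)-H(Y^\ell,M,Z'^\ell).
\end{align*}
If the formula is satisfiable, Fano's inequality gives $I(M;Y^\ell)>0.36$, so $\Gamma>1/4$. If it is unsatisfiable, (\ref{eq:tensor}) gives $\Gamma\le0$ for every encoder.

Both triples can be sampled by circuits of polynomial size, with enough precision that their entropies change negligibly. Take 20 independent copies of each, and append three uniform bits to the second distribution. The first entropy minus the second is then greater than one bit for a satisfiable formula, and less than minus one bit for an unsatisfiable formula.
\epf

\section{Computation of a prefix when one alphabet is small}\label{sec:alg}
For small $\cX$, it is well known that (\ref{eq:jensen}) can be optimized by discretizing a convex envelope; see \cite{salek26} for the binary case. We show that one small output alphabet is also enough.

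\begin{theorem}\label{thm:alg}
Let $d=\min\{|\cX|,|\cZ|,|\cY|^2\}$ and $0<\delta<1/2$. A prefix of rate at least $C_s-\delta$ can be computed in time $(N/\delta)^{O(d)}$ times a polynomial in the input length.
\end{theorem}

\pf
Put $\delta'=\delta/10$. By the continuity of entropy, there is an integer $k=(N/\delta)^{O(1)}$ such that distributions on at most $N^2$ points at $\ell_1$ distance at most $N/k$ have entropies within $\delta'$. A \emph{cube} will mean a closed cube of the grid of mesh $1/k$ in the unit cube.

We solve $(N/\delta)^{O(d)}$ convex programs over rational polytopes, each within $\delta'$ by the ellipsoid method \cite{gls88}. We evaluate the rates of the resulting prefixes within $\delta'$ and return the best. It suffices to show that one of them has rate at least $C_s-8\delta'$.

\emph{Case $d=|\cX|$ or $d=|\cZ|$.} A \emph{cell} is the set of input distributions $p$ such that $p$, or respectively $p_Z$, lies in a given cube. There are at most $k^d$ cells, and $H(p_Z)$ varies by at most $\delta'$ on each. A vertex of a cell has at most $d+1$ nonzero entries. It is determined by its support and by the cube constraints that are tight. Hence the set $\mathcal{T}$ of all vertices of all cells can be listed within the time bound.

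For each cell, maximize the concave function
\[
H(\bar p_Y)-\sum_{p\in\mathcal{T}}w(p)f(p),\qquad \bar p=\sum_{p\in\mathcal{T}}w(p)p,
\]
over distributions $w$ on $\mathcal{T}$ with $\bar p$ in that cell. This function is the rate of the prefix defined by $w$, plus $H(\bar p_Z)$.

Take an optimal prefix, and split each of its conditional distributions into the vertices of a cell containing it. This preserves $P_X$, does not increase $H(Y|T)$, and decreases $H(Z|T)$ by at most $\delta'$. The program for a cell containing $P_X$ therefore yields rate at least $C_s-3\delta'$.

\emph{Case $d=|\cY|^2$.} We first show that $|\cY|$ values of $T$ suffice. Take an optimal prefix with positive weights, conditional distributions $p^t$, and output distributions $P_Y$ and $P_Z$. Any weights $w\ge0$ with $\sum_tw(t)p^t_Y=P_Y$ sum to one and give rate at least
\[
\sum_tw(t)\bigl[D(p^t_Y\|P_Y)-D(p^t_Z\|P_Z)\bigr],
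\]
with equality for the original weights. Maximizing this expression is a linear program with $|\cY|$ equality constraints. It has an optimal solution with at most $|\cY|$ nonzero weights.

Round these weights to multiples of $1/k$, keeping their sum and changing each by at most $1/k$. The rate equals $H(Y)-H(T,Y)-H(Z)+H(T,Z)$, so it changes by at most $4\delta'$.

Now enumerate all rounded weight vectors, together with a cube for each $p^t_Y$. There are $k^{O(d)}$ choices. For each choice, $I(T;Y)$ varies by at most $2\delta'$ over the polytope of admissible tuples $(p^t)_t$, and $I(T;Z)$ is convex on that polytope. Minimizing $I(T;Z)$ for the correct choice yields rate at least $C_s-7\delta'$.
\epf

For fixed $\delta$, the algorithm takes time $\exp(O(|\cX|\ln N))$ up to a polynomial factor. The exponent is nearly optimal.

\begin{theorem}\label{thm:eth}
Assume the exponential time hypothesis \cite{ipz01}. For any constants $\epsilon,R>0$, no algorithm distinguishes $C_s\ge R$ from $C_s=0$ in time $\exp(|\cX|^{1-\epsilon})$ times a polynomial in the input length.
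\end{theorem}

\pf
Choose constants $\zeta,\lambda>0$ so small that the right side of (\ref{eq:gap}) is at least $R$ for $q=2$. A $\lambda$-expander of constant degree can be constructed in polynomial time on any number of vertices; see \cite[Sec.\ 2]{dinur07}, and take a power of the graph. Apply Lemma \ref{lem:gap} to Proposition \ref{prop:pcp}(c) with this expander.

The degree, $|\Sigma|$ and $K$ are constant, so $|\cX|\le n^{1+o(1)}$. The algorithm would decide formulas of size $n$ in time $\exp(n^{1-\epsilon+o(1)})$. By the sparsification lemma \cite{ipz01}, this contradicts the hypothesis.
\epf

\section{Zero-capacity theorem for sound constraint systems}\label{sec:zero}
It remains to prove the theorem on which all the hardness results rest.

\begin{theorem}\label{thm:zero}
If the constraint system is $(\alpha,\xi)$-sound and (\ref{eq:cond}) holds, then the wiretap channel of Sec.\ \ref{sec:channels} has $C_s=0$.
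\end{theorem}

We use a dual form of the known convexity and $\chi^2$ criteria for the less noisy order \cite{vandijk97,mp18}.

\begin{lemma}\label{lem:dual}
Suppose that for every input distribution $P$ and every $t:\cY\to\mathbf{R}$ there is $t':\cZ\to\mathbf{R}$ such that
\[
\rE[t'(Z)|X=x]-\rE[t(Y)|X=x]
\]
does not depend on $x$, and $\rE\,t'(Z)^2\le\rE\,t(Y)^2$ under $P$. Then $C_s=0$.
\end{lemma}

\pf
Let $P$ be strictly positive and let $\sum_xh(x)=0$. Omitting outputs that never occur, put
\[
J_Y=\sum_y\frac{h_Y(y)^2}{P_Y(y)},\qquad J_Z=\sum_z\frac{h_Z(z)^2}{P_Z(z)}.
\]
Take $t=h_Y/P_Y$, for which $\rE\,t(Y)^2=J_Y$. By the hypothesis and the Cauchy--Schwarz inequality,
\[
J_Y=\sum_yh_Y(y)t(y)=\sum_zh_Z(z)t'(z)\le\sqrt{J_ZJ_Y}.
\]
The second derivative of $f$ at $P$ in the direction $h$ is $J_Z-J_Y\ge0$. By continuity, $f$ is convex on the whole simplex, so (\ref{eq:jensen}) is never positive.
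\epf

\noindent\emph{Proof of Theorem \ref{thm:zero}.}
Fix $P$ and $t$. Throughout, $x=(e,a,m)$ has distribution $P$, the marginal of $e$ is written $P(e)$, and the other random variables are those of Sec.\ \ref{sec:channels}. Call $e$ \emph{heavy} if $P(e)\ge2K/B$, and \emph{light} otherwise.

\emph{Bob's output.} Write
\[
t(s,v',b')=t_0(s,v')+t_1(s,v',b'),
\]
where $t_1$ has mean zero over uniform $b'$. With $v$ and $b$ as in (\ref{eq:vb}), define
\begin{align*}
\psi(e)&=(\kappa+\tfrac1{16})\,\rE_{j,s}\,t_0(s,v),\\
\phi(x)&=\rE_{j,s}\,t_1(s,v,b).
\end{align*}
Then
\begin{equation}
\rE[t(Y)|X=x]=\psi(e)+\kappa\phi(x)+\text{const}. \label{eq:mean}
\end{equation}
Put
\begin{align*}
A_0&=\rE\,t_0(s,v)^2,&A_1&=\rE\,t_1(s,v,b)^2,\\
A_2&=\rE\,t_1(s,v,\tilde b)^2,&A_3&=\rE\,t_1(s,\tilde v,\tilde b)^2,
\end{align*}
and split $A_1=A_1^{\mathrm{h}}+A_1^{\mathrm{l}}$ according to whether $e$ is heavy or light. Bob's third case has probability at least $1/2$, so
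\[
\rE\,t(Y)^2\ge\kappa\,\rE\,t(s,v,b)^2+\tfrac1{16}(A_0+A_2)+\tfrac12A_3.
\]
Let $\kappa'=\kappa/(1+32\kappa)$. Minimizing over $u_0$ shows that $\kappa(u_0+u_1)^2+u_0^2/32\ge\kappa'u_1^2$ for all real $u_0,u_1$. Hence
\begin{equation}
\rE\,t(Y)^2\ge\tfrac1{32}A_0+\kappa'A_1+\tfrac1{16}A_2+\tfrac12A_3. \label{eq:budget}
\end{equation}
We now define $t'$ on each mode. The three contributions to its conditional mean will sum to $\psi(e)+\kappa\phi(x)$. The three contributions to its second moment will sum to at most the right side of (\ref{eq:budget}).

\emph{Mode 1.} Let $t'(1,e)=2\psi(e)$. This contributes $\psi(e)$ to the conditional mean. Its contribution to the second moment is
\begin{equation}
2\,\rE\,\psi(e)^2\le2(\kappa+\tfrac1{16})^2A_0\le\tfrac1{32}A_0. \label{eq:m1}
\end{equation}

\emph{Mode 2.} Let $t'(2,x)=(\kappa/\eta)\phi(x)\one[e\text{ light}]$. This contributes $\kappa\phi(x)\one[e\text{ light}]$ to the conditional mean. For $m\in\cM$, define
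\[
\tau^m(v',c)=\rE_s\,t_1(s,v',m+s(c)),
\]
so that $\phi(x)=\rE_j\tau^m(v_j(e),a_j)$.

For fixed $m$, consider the functions
\[
\chi_c(s,\tilde b)=K\,\one[\tilde b=m+s(c)]-1,\qquad c\in\Sigma.
\]
They are orthogonal because $s$ is $2$-wise independent, and each has second moment $K-1$. Also $\tau^m(v',c)=\rE_{s,\tilde b}[t_1(s,v',\tilde b)\chi_c(s,\tilde b)]$. Applying Bessel's inequality for each $v'$ and averaging over $\mu$, we get
\begin{equation}
\|\tau^m\|^2\le KA_3. \label{eq:bessel}
\end{equation}
By Definition \ref{def:sound} and Jensen's inequality in $s$,
\[
\phi(x)^2\le\alpha\,\rE_{j,s}\,t_1(s,v,b)^2+\sum_{m'\in\cM}\Delta_e(\tau^{m'}).
\]
A light constraint has probability less than $2K/B$. Soundness and (\ref{eq:bessel}) thus give
\begin{align*}
\rE\bigl[\phi(x)^2\one[e\text{ light}]\bigr]
&\le\alpha A_1^{\mathrm{l}}+\frac{2K}{B}\sum_{m'}\sum_e\Delta_e(\tau^{m'})\\
&\le\alpha A_1^{\mathrm{l}}+\frac{2K^3|\cE|\xi}{B}A_3.
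\end{align*}
The contribution to the second moment is $\kappa^2/\eta$ times the left side. By (\ref{eq:cond}), it is at most
\begin{equation}
\kappa'A_1^{\mathrm{l}}+2\kappa^2A_3\le\kappa'A_1^{\mathrm{l}}+\tfrac12A_3. \label{eq:m2}
\end{equation}

\emph{Mode 3.} This mode has probability $\beta=1/2-\eta\ge1/4$. We use a collision estimator of the kind used to find frequent items in data streams \cite{ccf04}. For $e'\in\cE$, $b'\in\cM$ and a hash value $z$, let
\[
\omega(e',b')=\frac{B\,\one[g(e',b')=z]-1}{B-1},
\]
and define
\[
t'(3,j,s,g,z)=\frac\kappa\beta\sum_{e'\text{ heavy}}\sum_{b'}t_1(s,v_j(e'),b')\,\omega(e',b').
\]
Fix $x$, $j$ and $s$, and let $z=g(e,b)$. Then $\omega(e,b)=1$. Because $g$ is $3$-wise independent, all other $\omega(e',b')$ are uncorrelated, with mean $0$ and variance $1/(B-1)\le2/B$. Thus this mode contributes $\kappa\phi(x)\one[e\text{ heavy}]$ to the conditional mean.

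The second moment of the double sum over $g$ is at most
\[
t_1(s,v,b)^2\one[e\text{ heavy}]
+\sum_{e'\text{ heavy}}\frac{2K}{B}\,\rE_{\tilde b}\,t_1(s,v_j(e'),\tilde b)^2.
\]
For heavy $e'$ we have $2K/B\le P(e')$. The average of this expression over $x$, $j$ and $s$ is therefore at most $A_1^{\mathrm{h}}+A_2$. Since $\kappa\le1/16$ and $\kappa'\ge\kappa/3$, the contribution to the second moment is at most
\begin{equation}
4\kappa^2(A_1^{\mathrm{h}}+A_2)\le\kappa'A_1^{\mathrm{h}}+\tfrac1{16}A_2. \label{eq:m3}
\end{equation}

Adding the three modes gives $\rE[t'(Z)|X=x]=\psi(e)+\kappa\phi(x)$, which agrees with (\ref{eq:mean}) up to a constant. The right sides of (\ref{eq:m1}), (\ref{eq:m2}) and (\ref{eq:m3}) add up to the right side of (\ref{eq:budget}), so $\rE\,t'(Z)^2\le\rE\,t(Y)^2$. Lemma \ref{lem:dual} gives $C_s=0$.
\epf

\section{Conclusion}\label{sec:end}
Although the wiretap capacity has a single-letter formula, it is NP-hard to decide whether it is zero or at least $(\ln N)^{1-\epsilon}$. Constructions such as that of \cite{hm10} assume that a good prefix is supplied. By Theorem \ref{thm:codes}, no efficient construction can work from the channel matrices alone unless the polynomial hierarchy collapses. These are worst-case results, and they need all three alphabets to be large. If one alphabet is bounded, the prefix can be computed efficiently to any accuracy.

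We have not proved NP-hardness for a gap proportional to $\ln N$ without the sliding scale conjecture. Nor have we determined whether the exponent $|\cY|^2$ in Theorem \ref{thm:alg} can be reduced to $|\cY|$.

\end{document}
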